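\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Quot}{\mathrm{Quot}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of Murphy's law\\ on a fixed locus of the Quot scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmiermann proved that the $\GG_m^d$-fixed locus of the Quot scheme of points of $\O^r$ on $\AA^d_\ZZ$ is smooth exactly when $d\le 2$ or $r\le 2$, and that it has every singularity type of finite type over $\ZZ$ once $d\ge4$ and $r\ge3$. We give a short, self-contained proof. In dimension two, each component is a tower of Grassmann bundles. In dimension four, one explicit formula turns any point-line incidence scheme into a component. The form of Mn\"ev--Sturmfels universality that is needed is proved directly.
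\end{abstract}

\section{Introduction}

How singular a moduli space can be is often measured by the following notion, due to Vakil \cite{Vakil}.

\begin{definition}
Two pointed schemes have the same \emph{singularity type} if a zigzag of smooth pointed morphisms connects them. A scheme satisfies \emph{Murphy's law} if each pointed scheme of finite type over $\ZZ$ has the singularity type of one of its points.
\end{definition}

For moduli of points, Erman \cite{Erman} established this law on a $\GG_m$-fixed locus of the Hilbert scheme, and Jelisiejew \cite{Jel} established it up to retraction on the Hilbert scheme itself. Here we consider
\[
Q_{r,d}:=\coprod_{n\ge0}\Quot^n_{\O^r/\AA^d/\ZZ},
\]
on which $T=\GG_m^d$ acts by rescaling the coordinates of $\AA^d$. Our aim is a simpler proof of the main theorem of Schmiermann \cite{Sch}.

\begin{theorem}\label{thm:main}
Let $d,r\ge0$.
\begin{enumerate}
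\item The fixed locus $Q_{r,d}^T$ is smooth over $\ZZ$ if and only if $d\le2$ or $r\le2$.
\item For $d\ge4$ and $r\ge3$ it satisfies Murphy's law. More precisely, for every affine scheme $X$ of finite type over $\ZZ$, it has an open subscheme isomorphic to $X\times\PGL_3\times\AA^{3(r-3)}$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sch} goes through a classification. It attaches a graph to each component of the fixed locus, and shows by a discretization argument that the graphs which occur are, up to an equivalence, the $(r-1)$-partite intersection graphs of path-connected compact sets in $\mathbb{R}^{d-1}$. It then uses an induction on interval graphs for $d=2$. For $d\geq4$ it uses embeddings of graphs in $\mathbb{R}^3$ and the universality theorem of Lee and Vakil \cite{LV}.

The proof below needs none of these steps, and assumes only basic facts about Grassmannians and the functor of points of the Quot scheme. It does not recover the classification. Like \cite{Sch}, it leaves open whether Murphy's law holds for $d=3$.

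\subsection{Proof overview}

A fixed point is an increasing family of subspaces of an $r$-dimensional space, indexed by $\NN^d$ (Section~\ref{sec:quot}). In Section~\ref{sec:incidence} we encode an arbitrary affine scheme by points and lines, using only the equation of a line in slope-intercept form. In Section~\ref{sec:realize} we write $\NN^4=\NN^2\times\NN^2$, index the points by an antidiagonal of the first factor and the lines by an antidiagonal of the second, and impose each incidence in the degree formed by the two indices. Section~\ref{sec:appl} deduces the theorem. Smoothness for $d=2$ comes from choosing the subspaces in an order in which each lies between two nested ones chosen earlier.

\subsection{Attribution}

The decomposition in Section~\ref{sec:quot}, the case $r\le2$, Example~\ref{ex:three}, and the plan of realizing incidence schemes as components all come from \cite{Sch}. We reprove what we use. That paper refers to \cite{Kool,Payne} for similar decompositions, and to the thesis \cite{Thesis} for the first proof of the case $(d,r)=(4,3)$. We have not compared our construction with the one in the thesis.

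Building a grid of nested subspaces as a tower of Grassmann bundles is a known device of Bott--Samelson type. It appears in Cibotaru's bioriented flags \cite{Cib} and in the poset flag varieties of Huang, Jiang and Oblomkov \cite{HJO}.

Proposition~\ref{prop:universal} is a form of Mn\"ev--Sturmfels universality \cite{Mnev,Sturmfels,Laf,LV}, which goes back to von Staudt. Our configuration is modelled on Hall's coordinatization of a projective plane by a ternary ring \cite{Hall}. The argument is short because marked points and lines are allowed to coincide here, whereas much of the work in \cite{LV} goes into keeping them distinct. The main simplification we contribute is formula~\eqref{eq:formula}, which replaces the intersection graphs.

\subsection{Notation and conventions}

We work over $\ZZ$, and $R$ denotes a noetherian ring. The set $\NN^d=\ZZ_{\ge0}^d$ is ordered coordinatewise, and $|a|$ is the sum of the coordinates of $a$. A \emph{subbundle} of $R^r$ is a submodule with projective quotient, and its \emph{corank} is the rank of that quotient. If $K\subseteq K'$ are subbundles, then $K'/K$ is projective, being the kernel of $R^r/K\to R^r/K'$. In particular, \emph{nested subbundles of the same corank are equal}. We describe schemes by their $R$-points, and all our constructions commute with base change.

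\section{Quot scheme and torus action}\label{sec:quot}

\subsection{Fixed points}

Write $R[x]=R[x_1,\dots,x_d]$. An $R$-point of $Q_{r,d}$ is an $R[x]$-submodule $K\subseteq R[x]^r$ whose quotient is a finitely generated projective $R$-module. It belongs to the fixed subscheme $Q_{r,d}^T$ if $K\otimes_RR'$ is stable under $T(R')$ for every $R$-algebra $R'$.

\begin{lemma}\label{lem:graded}
The point $K$ is fixed if and only if $K=\bigoplus_{a\in\NN^d}K_ax^a$ for submodules $K_a\subseteq R^r$.
\end{lemma}

\begin{proof}
A submodule of this form is clearly fixed. Conversely, let $K$ be fixed and let $\sum f_ax^a\in K$, with $f_a\in R^r$. Acting by the tautological point $t$ of $T$ over $R'=R[t_1^{\pm1},\dots,t_d^{\pm1}]$ gives $\sum t^af_ax^a\in K\otimes_RR'=\bigoplus_{b\in\ZZ^d} t^bK$. Hence each $f_ax^a$ lies in $K$.
\end{proof}

\subsection{Decomposing the fixed locus}

\begin{definition}
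A \emph{characteristic function} is a non-increasing function $\chi\colon\NN^d\to\{0,\dots,r\}$ with finite support. Let $Q_{\chi,r}$ be the scheme whose $R$-points are the families $(K_a)_{a\in\NN^d}$ of subbundles of $R^r$, with $K_a$ of corank $\chi(a)$, that are \emph{increasing}: $K_a\subseteq K_b$ whenever $a\le b$. It is a closed subscheme of a finite product of Grassmannians.
\end{definition}

\begin{proposition}\label{prop:decomp}
We have $Q_{r,d}^T=\coprod_\chi Q_{\chi,r}$, where $\chi$ runs over the characteristic functions.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:graded}. The sum $\bigoplus K_ax^a$ is an $R[x]$-submodule exactly when $(K_a)$ is increasing. Its quotient $\bigoplus R^r/K_a$ is finitely generated and projective over $R$ exactly when every summand is projective and almost all of them vanish. The ranks of the summands are then locally constant on $\Spec R$, and at each point they form a characteristic function.
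\end{proof}

\begin{lemma}\label{lem:raise}
Extending $\chi$ by zero from $\NN^d$ to $\NN^{d+1}$ does not change $Q_{\chi,r}$. If $\chi(0)=s$, then $Q_{\chi,r}$ has an open subscheme isomorphic to $Q_{\chi,s}\times\AA^{s(r-s)}$.
\end{lemma}

\begin{proof}
In the new degrees $K_a=R^r$, which imposes no condition. For the second claim, take the open subscheme on which $K_0$ is a complement of the first summand of $R^r=R^s\oplus R^{r-s}$. Such complements form the chart $\AA^{s(r-s)}$ of the Grassmannian. Every $K_a$ contains $K_0$, so $K_a=K'_a\oplus K_0$ for a unique $K_a'\subseteq R^s$, and $(K_a')$ can be any point of $Q_{\chi,s}$.
\end{proof}

\section{Incidence schemes}\label{sec:incidence}

By \emph{points} and \emph{lines} over $R$ we mean subbundles of $R^3$ of rank $1$ and $2$. We use homogeneous coordinates $(x:y:z)$.

\begin{definition}
An \emph{incidence structure} $\S=(P,L,I)$ consists of finite sets $P$ and $L$, each with at least two elements, and a subset $I\subseteq P\times L$. Its \emph{incidence scheme} $C_\S$ is the closed subscheme of $(\PP^2)^P\times(\PP^{2\vee})^L$ parametrizing points $(p_u)_{u\in P}$ and lines $(\ell_v)_{v\in L}$ with $p_u\subseteq\ell_v$ for all $(u,v)\in I$.
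\end{definition}

\begin{proposition}\label{prop:universal}
For every affine scheme $X$ of finite type over $\ZZ$, some $C_\S$ has an open subscheme isomorphic to $X\times\PGL_3$.
\end{proposition}

\begin{proof}
We may assume that $X$ is given, in variables $c_0,\dots,c_N$, by equations
\begin{equation}\label{eq:ternary}
c_0=0,\qquad c_1=1,\qquad c_ic_j+c_k=c_l\quad\text{for }(i,j,k,l)\in E,
\end{equation}
where $E$ is a set of quadruples. Indeed, write each equation of $X$ as $f=g$ with nonnegative coefficients, and introduce a variable for each sum and product formed in computing $f$ and $g$. Sums, products and equalities are the cases $i=1$, $k=0$ and $i=0$ of \eqref{eq:ternary}. We may also assume that $E$ contains all quadruples
\begin{equation}\label{eq:taut}
(i,0,k,k),\qquad(0,j,k,k),\qquad(i,1,0,i),\qquad(1,j,0,j),
\end{equation}
since their equations follow from $c_0=0$ and $c_1=1$.

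Let $\S$ have points $p_{jl},s_i,s_\infty$ and lines $\ell_{ik},w_j,\ell_\infty$, where $0\le i,j,k,l\le N$, with the incidences
\begin{enumerate}
\item[(a)] $s_i,s_\infty\subseteq\ell_\infty$, \quad $s_i\subseteq\ell_{ik}$, \quad and \quad $s_\infty,p_{jl}\subseteq w_j$, \quad for all indices;
\item[(b)] $p_{jl}\subseteq\ell_{ik}$ \quad for $(i,j,k,l)\in E$.
\end{enumerate}
(The point $p_{jl}$ is meant to be $(c_j,c_l)$, and $\ell_{ik}$ is meant to be the line $y=c_ix+c_k$.)

Let $U\subseteq C_\S$ be the open subscheme on which no three of $s_0,s_\infty,p_{00},p_{11}$ are collinear, no $p_{jl}$ lies on $\ell_\infty$, and no $\ell_{ik}$ contains $s_\infty$. It is invariant under $\PGL_3$. Over any base, $\PGL_3$ acts simply transitively on ordered quadruples of points with no three collinear in any fibre. Hence $U\cong U_0\times\PGL_3$, where $U_0\subseteq U$ is defined by
\[
s_0=(1:0:0),\qquad s_\infty=(0:1:0),\qquad p_{00}=(0:0:1),\qquad p_{11}=(1:1:1).
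\]

We compute $U_0(R)$. The line $\ell_\infty$ is $z=0$. So the open conditions say that each $p_{jl}$ is uniquely of the form $(\xi:\eta:1)$, and each $\ell_{ik}$ is uniquely of the form $y=\mu x+\beta z$. By (a), the line $w_j$ is then $x=\xi z$ and the point $s_i$ is $(1:\mu:0)$, so $\xi$ depends only on $j$, and $\mu$ only on $i$. Thus a point of $U_0(R)$ is the same as a collection of elements $\xi_j,\eta_{jl},\mu_i,\beta_{ik}\in R$ with
\[
\mu_0=\xi_0=\eta_{00}=0,\qquad\xi_1=\eta_{11}=1,\qquad \mu_i\xi_j+\beta_{ik}=\eta_{jl}\quad\text{for }(i,j,k,l)\in E.
\]
Put $c_k:=\eta_{0k}$. The first two families in \eqref{eq:taut} give $\beta_{ik}=c_k$ and $\eta_{jk}=c_k$, whence $c_0=0$ and $c_1=1$. The last two then give $\mu_i=c_i$ and $\xi_j=c_j$. After these substitutions the system is exactly \eqref{eq:ternary}. Therefore $U_0\cong X$.
\end{proof}

\section{Realizing incidence structures}\label{sec:realize}

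\begin{proposition}\label{prop:realize}
For every incidence structure $\S$ there is a characteristic function $\chi$ on $\NN^4$ with $\chi(0)=3$ and $Q_{\chi,3}\cong C_\S$.
\end{proposition}

\begin{proof}
Relabel so that $P=\{u\in\NN^2:|u|=m\}$ and $L=\{v\in\NN^2:|v|=m'\}$, with $m,m'\ge1$. To a configuration $((p_u),(\ell_v))\in C_\S(R)$ we assign the family, indexed by $(u,v)\in\NN^2\times\NN^2$,
\begin{equation}\label{eq:formula}
K_{(u,v)}=\begin{cases}
0&\text{if }|u|<m\text{ and }|v|<m',\\
p_u&\text{if }|u|=m\text{ and }|v|<m',\\
\ell_v&\text{if }|u|<m\text{ and }|v|=m',\text{ or if }(u,v)\in I,\\
R^3&\text{otherwise.}
\end{cases}
\end{equation}
Let $\chi$ take the values $3,2,1,0$ in these four cases. It has finite support.

Consider what happens when we pass from a degree $(u,v)$ to a larger one. From a degree with entry $p_u$, raising $u$ leads to $R^3$, while raising only $v$ leads to $p_u$, to $R^3$, or to some $\ell_{v'}$ with $(u,v')\in I$. From a degree with entry $\ell_v$, raising $v$ leads to $R^3$, while raising only $u$ leads to $\ell_v$ or $R^3$. Any degree above one in the last case is again in the last case. Hence $\chi$ is non-increasing and the family is increasing, so \eqref{eq:formula} defines a morphism $C_\S\to Q_{\chi,3}$.

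Conversely, given $(K_a)\in Q_{\chi,3}(R)$, put $p_u:=K_{(u,0)}$ for $u\in P$ and $\ell_v:=K_{(0,v)}$ for $v\in L$. In the second case of \eqref{eq:formula}, $K_{(u,v)}$ contains $p_u$ and has the same corank, so it equals $p_u$. In the third case it equals $\ell_v$ for the same reason. Thus \eqref{eq:formula} holds, and $p_u\subseteq K_{(u,v)}=\ell_v$ for $(u,v)\in I$. This defines the inverse morphism.
\end{proof}

\section{Applications}\label{sec:appl}

We now prove Theorem~\ref{thm:main}. By Proposition~\ref{prop:decomp}, we may study each $Q_{\chi,r}$ separately.

\subsection{Rank at most 2}

If $\chi(a)$ is $0$ or $r$, then $K_a$ is determined and all inclusions involving it hold automatically. So $Q_{\chi,r}=\Spec\ZZ$ for $r\le1$. For $r=2$ there remains a point $K_a$ of $\PP^1$ for each $a\in\chi^{-1}(1)$, and the inclusions between these points are equalities. Hence $Q_{\chi,2}$ is a power of $\PP^1$. In both cases it is smooth.

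\subsection{Dimension at most 2}

\begin{proposition}
If $d\le2$, then $Q_{\chi,r}$ is a tower of Grassmann bundles over $\Spec\ZZ$. In particular it is smooth.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:raise} we may take $d=2$. Let $\chi$ vanish outside the box $\{0,\dots,M-1\}^2$, so that $K_{i,j}=R^r$ for $(i,j)\in\NN^2$ outside the box, and put $K_{i,-1}:=0$. The family is increasing if and only if
\begin{equation}\label{eq:sandwich}
K_{i,j-1}\subseteq K_{i,j}\subseteq K_{i+1,j}\qquad\text{for all }(i,j)\text{ in the box.}
\end{equation}
Choose the $K_{i,j}$ one at a time, for $i=M-1,\dots,0$ and, within each $i$, for $j=0,\dots,M-1$, imposing \eqref{eq:sandwich} at each step. When we reach $(i,j)$, both outer terms of \eqref{eq:sandwich} are known. They are also nested. This is trivial if $j=0$ or $i=M-1$, and otherwise the earlier steps $(i,j-1)$ and $(i+1,j)$ give
\[
K_{i,j-1}\subseteq K_{i+1,j-1}\subseteq K_{i+1,j}.
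\]
Choosing $K_{i,j}$ therefore amounts to choosing a locally free quotient of rank $\chi(i,j)-\chi(i+1,j)$ of the vector bundle $K_{i+1,j}/K_{i,j-1}$. So each step is a Grassmann bundle over the preceding one.
\end{proof}

\subsection{Dimension 3}

\begin{example}[from \cite{Sch}]\label{ex:three}
Define $\chi$ on $\NN^3$ by
\[
\chi(000)=3,\qquad\chi(100)=\chi(010)=2,\qquad\chi(110)=\chi(001)=\chi(101)=\chi(011)=1,
\]
and by zero elsewhere. Then $Q_{\chi,3}$ parametrizes two points $K_{100}$, $K_{010}$ that both lie on each of two lines $K_{110}$ and $K_{001}=K_{101}=K_{011}$. Take the chart in which the points are $(\xi:\eta:1)$ and $(\xi':\eta':1)$, and the lines are $y=\mu x+\beta z$ and $y=\mu'x+\beta'z$. Three of the four incidences eliminate $\eta,\eta',\beta'$, and the fourth becomes
\[
(\xi-\xi')(\mu-\mu')=0.
\]
The chart is therefore $\AA^3\times\Spec\ZZ[f,g]/(fg)$, which is not smooth.
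\end{example}

By Lemma~\ref{lem:raise}, it follows that $Q_{r,d}^T$ is not smooth for any $d\ge3$ and $r\ge3$. Together with the two preceding subsections, this proves part~1 of Theorem~\ref{thm:main}.

\subsection{Dimension 4 and higher}

Let $d\ge4$ and $r\ge3$, and let $X$ be affine of finite type over $\ZZ$. Proposition~\ref{prop:universal}, Proposition~\ref{prop:realize}, Lemma~\ref{lem:raise} and Proposition~\ref{prop:decomp} give, in this order,
\[
X\times\PGL_3\times\AA^{3(r-3)}\ \hookrightarrow\ C_\S\times\AA^{3(r-3)}\ \cong\ Q_{\chi,3}\times\AA^{3(r-3)}\ \hookrightarrow\ Q_{\chi,r}\ \hookrightarrow\ Q_{r,d}^T,
\]
where every arrow is an open immersion. The scheme on the left is smooth and surjective over $X$, so every singularity type of $X$ occurs on $Q_{r,d}^T$. A pointed scheme has the same singularity type as any affine open neighbourhood of its point, so Murphy's law follows. This proves part~2 of Theorem~\ref{thm:main}.\qed

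\end{document}
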